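\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The \texorpdfstring{$\beta$}{beta}-Drift of a Concentrated Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B47, 76U60, 76U65, 35Q31, 35Q35, 35Q86}

\begin{document}
\begin{abstract}
We prove that a concentrated cyclone on the $\beta$-plane moves to the northwest, and we determine its trajectory with explicit constants. The law holds with or without viscosity, for cores of any shape, and up to the optimal time scale. It was previously known only through formal expansions for radial vortices. We also show that, up to a logarithmic factor, the poleward displacement survives for all later times. This is a large data result, and it comes from the dispersion of long Rossby waves. Finally, we answer a question of Flandoli, Palmieri and Viviani on the motion of a vortex along a vorticity gradient.
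\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two-dimensional flows of small viscosity tend to collect their vorticity in a few concentrated vortices, and describing the motion of these is one of the oldest tasks of fluid mechanics. In the plane the vorticity $\omega$ and the velocity $u$ satisfy
\[
 \partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\]
where $\nu\geq0$ is the viscosity and $x^\perp=(-x_2,x_1)$. For a single vortex the answer is simple: since $K$ is odd, the center of vorticity does not move.

On a rotating planet this is no longer true. Even without any ambient wind, a cyclone in the northern hemisphere propels itself to the northwest. This effect is called \emph{$\beta$-drift}. It was identified by Rossby \cite{Ro} and Adem \cite{Ad}, and it is a basic part of the theory of hurricane motion.

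\subsection{The \texorpdfstring{$\beta$}{beta}-drift problem}
The standard model for this effect is the barotropic vorticity equation on the $\beta$-plane,
\begin{equation}\label{eq:beta}
 \partial_t\omega+u\cdot\nabla\omega+\beta u_2=\nu\Delta\omega,\qquad u=K*\omega .
\end{equation}
Here $x_1$ points east, $x_2$ points north, and $\beta>0$ is the gradient of the Coriolis parameter. We write $-u_2=L\omega$, where
\[
 L:=-\partial_1\Delta^{-1}\quad\text{has symbol}\quad i\xi_1/|\xi|^2 .
\]
The group $e^{t\beta L}$ describes Rossby waves.

A vortex of circulation $\Gamma>0$ defines a length and a time,
\begin{equation}\label{eq:scales}
 \ell:=(\Gamma/\beta)^{1/3},\qquad T:=(\beta^2\Gamma)^{-1/3}.
\end{equation}
The vortex is concentrated if its radius $a$ is much smaller than $\ell$. The problem is to find its trajectory from \eqref{eq:beta}.

There are three obstacles. Firstly, the core turns about $(\ell/a)^2$ times before time $T$, whereas a direct perturbation argument loses a constant factor with every turn. Secondly, the vortex winds the planetary vorticity into a tight spiral, so the flow that carries it has no useful bounds in smooth norms. Thirdly, the velocity of the vortex decays only like $|x|^{-1}$. The energy is therefore infinite, and the first term of the expansion of the drift in powers of $\beta$ diverges.

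\subsubsection*{The Present Approach}
We show in Theorem \ref{thm:law} that for $a^2/\Gamma\ll t\ll T$ and $\nu\ll\Gamma$ the vortex is located near
\[
 \beta\Gamma t^2\left(-\frac1{32},\ \frac{1}{16\pi}\Big[\log\frac{32\pi}{\beta^2\Gamma t^3}+\frac72-5\gamma\Big]\right),
\]
where $\gamma$ is Euler's constant. We never linearize around the core. It is controlled by weighted norms alone, and the remaining vorticity is compared in $L^2$ with an explicit spiral joined to a linear Rossby wave.

After time $T$ the surrounding flow is fully nonlinear and no expansion is available. We nevertheless prove that the poleward displacement persists (Theorems \ref{thm:finite} and \ref{thm:global}). The reason is that the displacement is proportional to the enstrophy given to the surrounding fluid, and part of this enstrophy is carried away by long waves. These decay like $t^{-1}$, and the nonlinearity vanishes to second order at zero output frequency. Together these two facts control the long waves for very long times, although the solution is large.

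\subsubsection*{Related Works in Geophysical Fluid Dynamics}
The drift has been studied extensively in simulations \cite{CW,FE} and in the laboratory \cite{FlE}. Its accepted explanation is that the vortex stirs the planetary vorticity into a dipole, the \emph{$\beta$-gyres}, which then advects the vortex. Formal asymptotic theories were developed by Reznik \cite{Re} and Sutyrin and Flierl \cite{SF}, and for radial vortices in \eqref{eq:beta} by Reznik and Dewar \cite{RD} and Llewellyn Smith \cite{LS}. The last of these is the closest to Theorem \ref{thm:law}. It treats nonzero circulation by matching a near field to a field of linear Rossby waves. Our approximate solution follows this picture, for which we claim no novelty. What we add is the proof that solutions obey it, without any symmetry or stability of the core. The link between displacement and enstrophy is also a classical one, see \cite{Re,SD} for related balances.

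\subsubsection*{Related Works in Mathematics}
For $\nu=0$, Elgindi and Widmayer \cite{EW} proved a dispersive estimate for $e^{tL}$, global existence at finite energy, and long time stability of the zero solution. Pusateri and Widmayer \cite{PW} obtained global stability, and Yoshizawa \cite{Yo} obtained decay for $\nu>0$. These stability and decay results concern small solutions, which disperse.

The confinement of concentrated vorticity by moment estimates goes back to Marchioro and Pulvirenti \cite{MP}, see also \cite{ISG,BM}. We use this method in Section \ref{sec:weights}.

To our knowledge the closest rigorous result on the drift itself is due to Flandoli, Palmieri and Viviani \cite{FPV}. For a blob of radius $a$ in a shear flow on the torus, they show that the acceleration at $t=0$ along the gradient of the background vorticity has size $\log(1/a)$. This gives motion along the gradient for a short time that depends on $a$. They leave the trajectory in the limit $a\to0$ open, and ask whether it behaves like $t^\sigma$ for some $\sigma\in(1,2)$. Their simulations suggest $\sigma=3/2$. Theorem \ref{thm:torus} shows that the answer is $t^2\log(1/t)$.

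\subsection{Plan of the Article}
Section \ref{sec:main} states the results. Section \ref{sec:boot} derives those on the $\beta$-plane from four groups of estimates, which are proved afterwards: energy estimates (Section \ref{sec:energy}), dispersive estimates (Section \ref{sec:disp}), weighted estimates for the core (Section \ref{sec:weights}), and the description of the $\beta$-gyres (Section \ref{sec:gyres}). The appendices contain the existence theory, the result on the torus, and the evaluation of the constants.

\subsection{Notation}
We write $\norm{\cdot}_q$ for the norm of $L^q(\R^2)$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $P_j$ for the Littlewood--Paley projections. The ball of radius $r$ about the origin is $B_r$. For $f\in L^2$ with $\hat f/|\xi|$ locally integrable, $K*f$ is defined by the multiplier $-i\xi^\perp/|\xi|^2$. We fix a smooth radial cutoff $0\leq\chi\leq1$, equal to $1$ on $B_1$ and supported in $B_2$, and set $\chi_\rho=\chi(\cdot/\rho)$. Furthermore,
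\[
 g(x):=\frac1{4\pi}e^{-|x|^2/4},\qquad \hat g(\xi)=e^{-|\xi|^2},\qquad \mu(r):=r\log(e+1/r).
\]
Since $\mu$ increases and $\mu(r)/r$ decreases,
\begin{equation}\label{eq:mu}
 \mu(r)\leq\mu(r')(1+r/r')\qquad\text{for all } r,r'>0 .
\end{equation}
Unless stated otherwise, implicit constants depend only on the number $M$ in \eqref{eq:data}.

\section{Main Results}\label{sec:main}

Fix $M\geq1$. By a \emph{cyclone of circulation $\Gamma$ and size $a$} we mean a Schwartz function $\omega_0$ with
\begin{equation}\label{eq:data}
 \int\omega_0=\Gamma>0,\qquad \int x\,\omega_0=0,\qquad 0\leq\omega_0(x)\leq \frac{M\Gamma}{a^{2}}e^{-|x|/a}.
\end{equation}
Examples are Gaussian vortices, smoothed vortex patches, and clusters of these. No bound on the derivatives of $\omega_0$ enters our estimates. For every $\nu\geq0$ there is a unique global smooth solution of \eqref{eq:beta} with this datum, in the class described in Appendix \ref{app:gwp}.

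To follow the vortex we let the flow carry its initial vorticity. That is, we write $\omega=\theta+w$, where
\begin{equation}\label{eq:split}
\begin{aligned}
 \partial_t\theta+u\cdot\nabla\theta&=\nu\Delta\theta, &\theta(0)&=\omega_0,\\
 \partial_tw+u\cdot\nabla w&=\nu\Delta w-\beta u_2,\qquad &w(0)&=0 .
\end{aligned}
\end{equation}
The position and the radius of the vortex are
\[
 Z(t):=\frac1\Gamma\int x\,\theta\,dx,\qquad R(t):=\Big(\frac1\Gamma\int|x-Z(t)|^2\,\theta\,dx\Big)^{1/2}.
\]

\begin{thm}[The drift law]\label{thm:law}
There are $c_0,C>0$, depending only on $M$, with the following property. Let $\omega_0$ satisfy \eqref{eq:data}, let $\nu\geq0$, and let $t>0$ be such that
\[
 \eps:=\Big(\frac tT\Big)^{3/2}\leq c_0,\qquad \delta:=\Big(\frac{a^2+\nu t}{\Gamma t}\Big)^{1/2}\leq c_0 .
\]
Then $R(t)\leq C\delta^{3/4}\sqrt{\Gamma t}$, and
\begin{align}
 \frac{\dot Z(t)}{\beta\Gamma t}&=\left(-\frac1{16},\ \frac1{8\pi}\Big[\log\frac{32\pi}{\beta^2\Gamma t^3}+2-5\gamma\Big]\right)+E_1,\label{eq:vel}\\
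 \frac{Z(t)}{\beta\Gamma t^2}&=\left(-\frac1{32},\ \frac1{16\pi}\Big[\log\frac{32\pi}{\beta^2\Gamma t^3}+\frac72-5\gamma\Big]\right)+E_2,\label{eq:pos}
\end{align}
where $|E_1|+|E_2|\leq C(\eps^{1/5}+\delta^{1/20})$.
\end{thm}

In particular, if $\nu/\Gamma$ is small, the vortex moves strictly northward and strictly westward throughout an interval $C'a^2/\Gamma\leq t\leq c'T$. By the end of this interval it has covered a distance comparable to $\ell$. The range of times is optimal up to a constant: the northward component of the main term in \eqref{eq:pos} is negative for $t\geq6T$, whereas $Z_2\geq0$ at all times by Lemma \ref{lem:identity}. We have not tried to optimize the exponents in the error.

The next two results go beyond this range.

\begin{thm}[Arbitrary multiples of $T$]\label{thm:finite}
For every $\tau\geq1$ there are $\delta_0,\alpha,C>0$, depending only on $M$ and $\tau$, such that if $\omega_0$ satisfies \eqref{eq:data} and $\delta:=a/\ell+\sqrt{\nu/\Gamma}\leq\delta_0$, then
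\[
 R(t)\leq C\delta^\alpha\ell,\qquad C^{-1}\ell\leq Z_2(t)\leq|Z(t)|\leq C\ell\qquad\text{for }\ T/\tau\leq t\leq\tau T .
\]
\end{thm}

\begin{thm}[All times]\label{thm:global}
There is $c>0$, depending only on $M$, such that if $\omega_0$ satisfies \eqref{eq:data}, $a\leq\ell$ and $0\leq\nu\leq\Gamma$, then
\[
 Z_2(t)\geq c\,\ell\,\Big[\log\Big(2+\frac\ell a+\min\Big\{\frac tT,\frac\Gamma\nu\Big\}\Big)\Big]^{-4/3}\qquad\text{for all }t\geq T .
\]
\end{thm}

For $\nu>0$ this bound does not degenerate as $t\to\infty$, so the displacement is permanent. For $\nu=0$ the minimum equals $t/T$, and the bound degenerates only logarithmically. Theorem \ref{thm:global} is a statement about the center of the fluid that formed the vortex. We do not claim that this fluid stays concentrated forever, or that the logarithm is needed.

\begin{proof}[About the Proofs]
Theorems \ref{thm:law} and \ref{thm:finite} rest on a feedback between $\theta$ and $w$. A bound on $w$ in $L^2\cap L^\infty$ confines $\theta$. Once $\theta$ is confined, its velocity is bounded away from the core. This in turn bounds $w$, because near the core we can use the transport of $w+\beta x_2$, in which the size of the velocity plays no role. Theorem \ref{thm:global} needs no confinement. It is obtained by testing the equation against a long linear Rossby wave.
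\renewcommand{\qedsymbol}{}
\end{proof}

\begin{remark}[Symmetries]\label{rem:sym}
Equation \eqref{eq:beta} is invariant under $\omega\mapsto-\omega(t,x_1,-x_2)$. Hence anticyclones drift to the southwest by the mirror image of the same law. Moreover, for $\lambda>0$ the function $\lambda^2\Gamma^{-1}\omega(\lambda^2\Gamma^{-1}t,\lambda x)$ solves the same problem with parameters
\[
 (\Gamma,\beta,\nu,a)\ \text{ replaced by }\ (1,\ \beta\lambda^3/\Gamma,\ \nu/\Gamma,\ a/\lambda).
\]
\end{remark}

The confinement estimate also settles the question from \cite{FPV}. On $\T^2=\R^2/\mathbb Z^2$ consider the Euler equation $\partial_t\omega+u\cdot\nabla\omega=0$, $u=K_\T*\omega$, where $K_\T$ is the periodic Biot--Savart kernel. Take
\[
 \omega(0,x)=\bar\omega(x_2)+\Gamma a^{-2}\varphi(x/a),
\]
with $\bar\omega$ smooth, $\Gamma>0$, $0\leq\varphi\in C_c^\infty(B_{1/2})$, $\int\varphi=1$ and $\int x\varphi=0$. Let $Z^a(t)$ be the barycenter of the transported blob.

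\begin{thm}\label{thm:torus}
There are $t_0,C>0$, depending on $\bar\omega,\Gamma,\varphi$, such that for $0<t\leq t_0$
\[
 \limsup_{a\to0}\Big|Z_2^a(t)-\frac{\Gamma\bar\omega'(0)}{16\pi}\,t^2\log\frac1t\Big|\leq Ct^2 .
\]
\end{thm}

The proof is in Appendix \ref{app:torus}.

\section{Bootstrap}\label{sec:boot}

Here we prove Theorems \ref{thm:law}--\ref{thm:global}, quoting the estimates of Sections \ref{sec:energy}--\ref{sec:gyres}. After the rescalings below we will always have
\[
 \Gamma=1,\qquad 0<a,\beta\leq1,\qquad0\leq\nu\leq1,
\]
and we assume this through Section \ref{sec:gyres}. Let $u^\theta:=K*\theta$ and $v:=K*w$, so that $u=u^\theta+v$. Since $K$ is odd,
\begin{equation}\label{eq:Zdot}
 \dot Z=\int\theta\,v\,dx,\qquad|\dot Z|\leq\norm v_\infty .
\end{equation}
Splitting $K$ at $|x|=1$ and using $\norm\theta_1=1$ gives
\begin{equation}\label{eq:utheta}
 \norm{u^\theta}_{L^1+(L^4\cap L^\infty)}\lesssim1 .
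\end{equation}

Except in Lemma \ref{lem:identity} and Section \ref{sec:disp}, we regard all functions as functions of $y=x-Z(t)$. In this frame
\begin{equation}\label{eq:w}
 \partial_tw+(u-\dot Z)\cdot\nabla w-\nu\Delta w=-\beta u_2=\beta Lw+\beta L\theta .
\end{equation}
The long waves in $w$ are described by
\[
 b(t):=(e^{t\beta L}-1)g,\qquad\text{and we set}\qquad p:=w-b .
\]
We have $|\hat b|\leq\min\{2,\beta t/|\xi|\}e^{-|\xi|^2}$. By the Hausdorff--Young inequality, at all times
\begin{equation}\label{eq:b1}
 \norm b_2+\norm b_\infty+\norm{K*b}_4+\norm{K*b}_\infty\lesssim1 .
\end{equation}
If $\beta=\eps\leq\frac12$ and $t\leq1$, the same bound on $\hat b$ gives
\begin{equation}\label{eq:b2}
 \norm b_4+\norm b_\infty+\norm{\nabla K*b}_\infty\lesssim\eps,\qquad \norm b_2+\norm{K*b}_\infty\lesssim\eps\log\frac1\eps .
\end{equation}
Finally, we say that the core is \emph{confined} at time $t$ if
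\begin{equation}\label{eq:conf}
 R(t)\leq1\qquad\text{and}\qquad|u^\theta(t,y)|\leq1\ \text{ for }|y|\geq1 .
\end{equation}

\subsection*{The Drift Law}
\begin{proof}[Proof of Theorem \ref{thm:law}]
Rescale with $\lambda=\sqrt{\Gamma t}$. The time in question becomes $1$, and $\beta=\eps$, $a^2+\nu=\delta^2$. Put
\[
 \rho:=\eps^{1/2}+\delta^{1/8}.
\]
Suppose that on an interval $[0,t_1]\subset[0,1]$
\begin{equation}\label{eq:BA}
 \norm w_2+\norm w_\infty+\norm v_\infty\leq\eps^{3/4}.
\end{equation}
The left side is continuous in time and vanishes initially.

By \eqref{eq:loglip}, the log-Lipschitz constant of $v$ is $O(\eps^{3/4})$. If $c_0$ is small, Proposition \ref{prop:weights} therefore applies with $\tau=1$ and $\alpha=3/4$. It yields
\begin{equation}\label{eq:core}
 R\lesssim\delta^{3/4}\leq\rho^6,\qquad|u^\theta(y)-K(y)|\lesssim\rho^6|y|^{-2}\ \text{ for }|y|\geq\rho .
\end{equation}
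In particular the core is confined, and \eqref{eq:winf} gives
\begin{equation}\label{eq:weps}
 \norm w_\infty\lesssim\eps .
\end{equation}
Proposition \ref{prop:gyres} now provides a decomposition $w=b+\eps N+h$. Here $N$ is explicit, the norms of $N$ and $K*N$ in $L^2\cap L^\infty$ are $O(1)$, and
\[
 \norm h_2+\norm{K*h}_\infty\lesssim\eps\rho^{2/5}.
\]
With \eqref{eq:b2} it follows that the left side of \eqref{eq:BA} is $O(\eps\log\frac1\eps)$. This is at most $\frac12\eps^{3/4}$ for small $c_0$. By continuity, all these bounds hold on $[0,1]$.

We insert the decomposition in \eqref{eq:Zdot}. By \eqref{eq:b2} and \eqref{eq:loglip}, the field $K*(b+\eps N)$ differs from its value at $y=0$ by $O(\eps\mu(|y|))$. By \eqref{eq:mu} we have $\int\mu(|y|)\theta\leq2\mu(R)\lesssim\rho$. Hence
\[
 \dot Z(t)=(K*b)(t,0)+\eps(K*N)(t,0)+O(\eps\rho^{2/5}).
\]
Lemma \ref{lem:comp} evaluates the two terms, and we find for $0<t\leq1$
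\[
 \dot Z(t)=\eps t\left(-\frac1{16},\ \frac1{8\pi}\Big[\log\frac{32\pi}{\eps^2t^3}+2-5\gamma\Big]\right)+O(\eps\rho^{2/5}).
\]
Note that $\rho^{2/5}\leq\eps^{1/5}+\delta^{1/20}$. After undoing the scaling, the value at $t=1$ gives \eqref{eq:vel} and the integral over $[0,1]$ gives \eqref{eq:pos}. The bound on $R$ is in \eqref{eq:core}.
\end{proof}

\subsection*{Arbitrary Multiples of $T$}
\begin{proof}[Proof of Theorem \ref{thm:finite}]
Rescale with $\lambda=\ell$, so that $\beta=\ell=T=1$. Suppose that the core is confined on $[0,t_1]\subset[0,\tau]$, and let
\[
 G(t):=2+\int_0^t(1+\norm v_\infty)\,ds .
\]
By \eqref{eq:winf} we have $\norm w_\infty\lesssim G$. By Lemma \ref{lem:identity} and \eqref{eq:Zdot} we have $\norm w_2^2\leq2Z_2\leq2G$. Then \eqref{eq:b1} and \eqref{eq:Kp} give
\[
 \norm p_\infty\lesssim G,\qquad\norm p_2\lesssim G^{1/2},\qquad\norm{K*p}_2\lesssim G^2 .
\]
Using \eqref{eq:interp} with $\kappa=1/G$ we obtain $\norm v_\infty\lesssim G+G^{1/2}\log G\lesssim G$. Thus $G'\lesssim G$, and so
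\begin{equation}\label{eq:tau}
 |Z|+\norm w_2+\norm w_\infty+\norm v_4+\norm v_\infty\leq C_\tau\qquad\text{on }[0,t_1],
\end{equation}
with $C_\tau$ independent of $a$, $\nu$ and $t_1$.

By \eqref{eq:loglip} we may apply Proposition \ref{prop:weights} with some $\alpha=\alpha(M,\tau)$ and with $\sqrt\tau\,\delta$ in place of $\delta$. It gives the claimed bound on $R$. For small $\delta_0$ it also gives \eqref{eq:conf} with both upper bounds improved to $\frac12$. The same proposition shows that these improved bounds hold at $t=0$. By continuity we may take $t_1=\tau$.

It remains to bound $Z_2(t)$ from below for $1/\tau\leq t\leq\tau$. By \eqref{eq:tau} and \eqref{eq:N1}, the quantity $\mathcal N(k,t)$ of Section \ref{sec:disp} is at most $C_\tau'k^{5/2}$. Hence Lemma \ref{lem:test} applies with a small $k=k(M,\tau)$. Together with Lemma \ref{lem:identity} it gives $Z_2(t)\geq\frac12\norm{w(t)}_2^2\gtrsim k^2$.
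\end{proof}

\subsection*{All Times}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Again let $\beta=\ell=T=1$, and fix $t\geq1$. With $c_2\in(0,\frac12]$ to be chosen, set
\[
 Q:=\log\Big(2+\frac1a+\min\Big\{t,\frac1\nu\Big\}\Big),\qquad k:=c_2Q^{-2/3},\qquad t_*:=\min\Big\{t,\frac1{\nu k^2}\Big\}.
\]
Then $Q\geq1$ and $t_*\geq1$. The number $J:=Q+3\log(1/k)$ satisfies
\[
 J\geq\log\frac{2+1/a+t_*}{k},\qquad k^3J^2\leq9c_2^3\Big(1+\log\frac1{c_2}\Big)^2 .
\]
If $c_2$ is small, \eqref{eq:N2} shows that Lemma \ref{lem:test} applies at every time $s\in[1,t_*]$. Hence
\[
 \norm{w(s)}_2\gtrsim k,\qquad\norm{\nabla w(s)}_2\gtrsim k^2\qquad\text{for }1\leq s\leq t_* .
\]
We now use Lemma \ref{lem:identity}. If $t_*=t$, the first bound gives $Z_2(t)\gtrsim k^2$. Otherwise $t_*=1/(\nu k^2)\geq4$, and the second bound gives
\[
 Z_2(t)\geq\nu\int_1^{t_*}\norm{\nabla w}_2^2\,ds\gtrsim\nu k^4t_*=k^2 .
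\]
In both cases $Z_2(t)\gtrsim Q^{-4/3}$.
\end{proof}

\section{Energy Estimates}\label{sec:energy}

We start with two standard bounds for the Biot--Savart law.

\begin{lemma}
For $0<\kappa\leq\frac12$ we have
\begin{align}
 |K*f(x)-K*f(x')|&\lesssim(\norm f_2+\norm f_\infty)\,\mu(|x-x'|),\label{eq:loglip}\\
 \norm{K*f}_\infty&\lesssim\kappa\,(\norm{K*f}_2+\norm f_\infty)+\norm f_2\log(1/\kappa).\label{eq:interp}
\end{align}
\end{lemma}

\begin{proof}
Bernstein's inequality gives
\[
 \norm{P_jK*f}_\infty\lesssim\min\{2^j\norm{K*f}_2,\ \norm f_2,\ 2^{-j}\norm f_\infty\}.
\]
For \eqref{eq:loglip}, multiply by $\min\{1,2^j|x-x'|\}$ and sum, using the second bound for $j\leq0$ and the third for $j>0$. For \eqref{eq:interp}, use the three bounds for $2^j<\kappa$, $\kappa\leq2^j\leq1/\kappa$ and $2^j>1/\kappa$, respectively.
\end{proof}

Next comes the balance between displacement and enstrophy. It requires no confinement.

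\begin{lemma}\label{lem:identity}
For all $t\geq0$,
\[
 \beta Z_2(t)=\frac12\norm{w(t)}_2^2+\nu\int_0^t\norm{\nabla w}_2^2\,ds .
\]
\end{lemma}

\begin{proof}
Every divergence free field $f$ satisfies
\[
 f_2\curl f=\tfrac12\partial_1(f_2^2-f_1^2)-\partial_2(f_1f_2).
\]
We apply this to $u$ and to $u^\theta$, which lie in $L^3$, and subtract. The result is $u_2w=-v_2\theta+\dv F$ with $F\in L^{3/2}$, locally uniformly in time. Since $\norm{\nabla\chi_n}_3\to0$ as $n\to\infty$, it follows from \eqref{eq:Zdot} that $\int\chi_nu_2w\to-\dot Z_2$. Now multiply the equation for $w$ in \eqref{eq:split} by $\chi_nw$, integrate, and let $n\to\infty$.
\end{proof}

The last lemma of this section bounds the amplitude of $w$, and the energy that remains once the linear wave $b$ is removed. Both bounds are uniform in the size of the core.

\begin{lemma}\label{lem:apriori}
If the core is confined on $[0,t]$, then
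\begin{align}
 \norm{w(t)}_\infty&\lesssim\beta+\beta\int_0^t(1+\norm v_\infty)\,ds,\label{eq:winf}\\
 \norm{K*p(t)}_2&\lesssim\norm{p(t)}_2+\int_0^t\big(\beta(1+s)+\norm w_4+\norm w_\infty+\norm v_\infty\norm w_2\big)\,ds .\label{eq:Kp}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta(y):=y_2\chi(y)$. By \eqref{eq:w},
\[
 \big(\partial_t+(u-\dot Z)\cdot\nabla-\nu\Delta\big)(w+\beta\eta)=\beta\big(-u_2+(u-\dot Z)\cdot\nabla\eta-\nu\Delta\eta\big).
\]
For $|y|<1$ the right side equals $-\beta\dot Z_2$. For $|y|\geq1$ we have $|u|\leq1+\norm v_\infty$. So the right side is $O(\beta(1+\norm v_\infty))$ everywhere, and \eqref{eq:winf} follows from the maximum principle.

In \eqref{eq:Kp}, the frequencies $|\xi|\geq1$ contribute at most $\norm{p(t)}_2$. For the others we use $p(0)=0$ and
\[
 \partial_tp-(\beta L+\nu\Delta)p=\beta L(\theta-g)+\nu\Delta b-\dv\big(u^\theta w+(v-\dot Z)w\big).
\]
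The propagator of the left side is a multiplier of modulus at most one. It is thus enough to take the Fourier transform of the right side, divide by $|\xi|$, and estimate the result in $L^2(B_1)$.

In the variable $y$, both $\theta$ and $g$ have mass one, vanishing first moments and bounded second moments. Hence $|\hat\theta-\hat g|\lesssim|\xi|^2$, and the first term contributes $O(\beta)$. The second contributes $O(\beta s)$ at time $s$, because $|\xi||\hat b|\leq\beta s$. By \eqref{eq:utheta},
\[
 \norm{\widehat{u^\theta w}}_{L^2(B_1)}\lesssim\norm{u^\theta w}_{L^1+L^2}\lesssim\norm w_\infty+\norm w_4 .
\]
Finally, $\norm{(v-\dot Z)w}_2\leq2\norm v_\infty\norm w_2$.
\end{proof}

\section{Dispersive Estimates}\label{sec:disp}

In this section $\beta=1$ and we work in the fixed frame. We use the following estimate of Elgindi and Widmayer \cite[Proposition 5.1]{EW}, extended by density to Schwartz functions.

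\begin{prop}\label{prop:disp}
For Schwartz functions $f$ and $t\neq0$,
\[
 \norm{e^{tL}f}_\infty\lesssim|t|^{-1}\sum_{j\in\mathbb Z}2^{3j}\norm{P_jf}_1 .
\]
\end{prop}

Write $f_k(x):=k^2f(kx)$. Fix $0<k\leq1$ and $t>0$ with $\nu k^2t\leq1$. For $0\leq s\leq t$ we define a test function and a comparison flow,
\[
 \phi(s):=e^{sL}e^{\nu(t-s)\Delta}(-\Delta g)_k,\qquad U(s):=K*e^{sL}e^{\nu s\Delta}g_k .
\]
We have $e^{sL}f_k=(e^{(s/k)L}f)_k$ and $e^{\nu s\Delta}f_k=(e^{\nu k^2s\Delta}f)_k$. The functions $e^{\sigma\Delta}g$, $0\leq\sigma\leq1$, form a bounded set of Schwartz functions. Also $\norm{P_jK*f}_1\lesssim2^{-j}\norm{P_jf}_1$. Applying Proposition \ref{prop:disp} to each dyadic piece when $s\geq k$, and Fourier inversion when $s\leq k$, we obtain for $j=0,1,2$
\begin{equation}\label{eq:decay}
 \norm{\nabla^j\phi}_\infty\lesssim k^{2+j}m(s),\quad\norm{\nabla^jU}_\infty\lesssim k^{1+j}m(s),\quad m(s):=\min\Big\{1,\frac ks\Big\}.
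\end{equation}
Plancherel's theorem gives
\begin{equation}\label{eq:L2}
 \norm{\nabla^j\phi}_2\lesssim k^{1+j},\qquad\norm\phi_{\dot H^{-1}}\lesssim1,\qquad\norm{\nabla U}_2\lesssim k .
\end{equation}
The effect of the nonlinearity on waves of frequency about $k$ is measured by
\[
 \mathcal N(k,t):=\Big|\int_0^t\!\!\int\omega\,u\cdot\nabla\phi\,dx\,ds\Big| .
\]

\begin{lemma}\label{lem:test}
There is $c_1>0$ such that if $k\leq c_1\min\{1,t\}$, $\nu k^2t\leq1$ and $\mathcal N(k,t)\leq c_1k^2$, then
\[
 \norm{w(t)}_2\gtrsim k,\qquad\norm{\nabla w(t)}_2\gtrsim k^2 .
\]
\end{lemma}

\begin{proof}
Since $L$ is skew-adjoint, $\phi$ solves the adjoint of the linear part of \eqref{eq:beta}. Duhamel's formula in $L^2$ therefore gives
\[
 |\ip{\omega(t),\phi(t)}-\ip{\omega_0,\phi(0)}|=\mathcal N(k,t).
\]
At the origin, $\phi(0)$ takes the value $k^2/(4\pi(1+\nu k^2t)^2)\geq k^2/(16\pi)$. Moreover $\norm{\nabla\phi(0)}_\infty\lesssim k^3$ and $\int|x|\omega_0\lesssim a\leq1$. Hence
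\[
 \ip{\omega_0,\phi(0)}\geq\frac{k^2}{16\pi}-Ck^3 .
\]
On the other hand, $|\ip{\theta(t),\phi(t)}|\leq\norm{\phi(t)}_\infty\lesssim k^3/t$. For small $c_1$ it follows that $\ip{w(t),\phi(t)}\gtrsim k^2$. Both claims now follow from \eqref{eq:L2}.
\end{proof}

We need two bounds on $\mathcal N$. The first is uniform in the size of the core. The second uses the dispersion and holds for very long times.

\begin{prop}
Let $0<k\leq1$ and $\nu k^2t\leq1$. Then
\begin{equation}\label{eq:N1}
 \mathcal N(k,t)\lesssim k^{5/2}\int_0^t(1+\norm w_2+\norm w_\infty)(1+\norm v_4+\norm v_\infty)\,ds .
\end{equation}
If in addition $t\geq1$, $J\geq\log\big((2+1/a+t)/k\big)$ and $k^3J\leq1$, then
\begin{equation}\label{eq:N2}
 \mathcal N(k,t)\lesssim k^5J^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $\omega u=\theta u^\theta+\theta v+wu$. The symmetrization familiar from the theory of vortex sheets \cite{Sc} gives
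\[
 \int\theta u^\theta\cdot\nabla\phi=\frac12\iint K(x-x')\cdot\big(\nabla\phi(x)-\nabla\phi(x')\big)\theta(x)\theta(x')\,dx\,dx'=O(k^4).
\]
The second term contributes $O(k^3\norm v_\infty)$. By \eqref{eq:utheta}, the third contributes at most a constant times
\[
 \norm w_\infty\norm{\nabla\phi}_\infty+\norm w_2(1+\norm v_4)\norm{\nabla\phi}_4 .
\]
Since $\norm{\nabla\phi}_4\lesssim k^{5/2}$ by interpolation, this proves \eqref{eq:N1}.

For \eqref{eq:N2} we first bound the energy of $z:=u-U$. We have $|\hat\omega_0-\widehat{g_k}|\lesssim\min\{1,|\xi|/k\}$ and $\norm{\omega_0-g_k}_2\lesssim1/a$. Using the first bound for $|\xi|\leq1/a$ and the second for $|\xi|\geq1/a$, we get
\[
 \norm{z(0)}_2^2\lesssim1+\log\frac1{ak}\lesssim J .
\]
With $\mathbb P$ denoting the Leray projection, $z$ solves
\begin{equation}\label{eq:z}
 \partial_sz+\mathbb P(u\cdot\nabla z+z\cdot\nabla U+U\cdot\nabla U)=Lz+\nu\Delta z .
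\end{equation}
The group $e^{sL}$ is unitary, so the energy estimate and \eqref{eq:decay}, \eqref{eq:L2} give
\[
 \frac d{ds}\norm z_2\leq\norm{\nabla U}_\infty\norm z_2+\norm U_\infty\norm{\nabla U}_2\lesssim k^2m(s)(1+\norm z_2).
\]
Now $\int_0^tm\,ds=k(1+\log(t/k))\leq2kJ$, and $k^3J\leq1$. By Gr\"onwall's inequality, $\norm z_2^2\lesssim J$ on $[0,t]$.

Next we use the structure of the nonlinearity to move two derivatives onto $\phi$. Since $u\cdot\nabla\omega=\curl(u\cdot\nabla u)$,
\[
 \int\omega\,u\cdot\nabla\phi=\int\Big(U\cdot\nabla U+\dv(z\otimes z+z\otimes U+U\otimes z)\Big)\cdot\nabla^\perp\phi .
\]
After an integration by parts this is bounded by a constant times
\[
 \norm U_\infty\norm{\nabla U}_2\norm{\nabla\phi}_2+\norm z_2^2\norm{\nabla^2\phi}_\infty+\norm U_\infty\norm z_2\norm{\nabla^2\phi}_2\lesssim k^4m(s)J .
\]
Integration in $s$ gives \eqref{eq:N2}.
\end{proof}

\section{Weighted Estimates}\label{sec:weights}

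Here we show that a concentrated vortex in a log-Lipschitz flow looks like a point vortex from outside. Its vorticity can be as large as $a^{-2}$, so we must show that very little of it leaves the core. We use high moments for this, in the manner of \cite{ISG}. The important point is that the loss caused by the external flow does not depend on the order of the moment.

\begin{prop}\label{prop:weights}
Let $\tau\geq1$, $A>0$ and $0<\alpha\leq e^{-21A\tau}$. On $[0,t_1]\subset[0,\tau]$ let $\theta$ be a Schwartz solution of
\[
 \partial_t\theta+(K*\theta+v)\cdot\nabla\theta=\nu\Delta\theta,\qquad0\leq\nu\leq1,
\]
whose datum satisfies \eqref{eq:data} with $\Gamma=1$. Assume that $v$ is smooth, bounded and divergence free, with
\[
 |v(t,x)-v(t,x')|\leq A\mu(|x-x'|).
\]
If $\delta\geq(a^2+\nu\tau)^{1/2}$ is sufficiently small, then on $[0,t_1]$
\[
 R\leq C\delta^\alpha,\qquad|(K*\theta)(Z+y)-K(y)|\leq C\delta^\alpha|y|^{-2}\quad\text{for }|y|\geq\delta^{\alpha/6}.
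\]
The constant $C$ and the smallness of $\delta$ depend only on $M,\tau,\alpha$.
\end{prop}

\begin{proof}
Fix $t\leq t_1$ and set $d:=(a^2+\nu t)^{1/2}\leq\delta$. It suffices to prove the claims at time $t$ with $d$ in place of $\delta$. The maximum principle and Nash's estimate for divergence free drifts (see \cite{CL}) give $\theta\geq0$ and
\begin{equation}\label{eq:nash}
 \norm{\theta(t)}_\infty\lesssim\min\{a^{-2},(\nu t)^{-1}\}\lesssim d^{-2}.
\end{equation}

\emph{1. Moments.} For even $n$ let $R_n:=(\int|y|^n\theta\,dy)^{1/n}$, where $y=x-Z$. Thus $R_2=R$, and
\[
 (R_n^n)'=n\int|y|^{n-2}y\cdot(K*\theta+v-\dot Z)\,\theta+\nu n^2\int|y|^{n-2}\theta .
\]
Since $\dot Z=\int\theta v$, inequality \eqref{eq:mu} gives $|v(y)-\dot Z|\leq A\mu(R_n)(2+|y|/R_n)$. The contribution of $v-\dot Z$ is therefore at most $3nA\mu(R_n)R_n^{n-1}$. After symmetrization, the contribution of $K*\theta$ is
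\[
 \frac n{4\pi}\iint(y^\perp\cdot y')\,\frac{|y|^{n-2}-|y'|^{n-2}}{|y-y'|^2}\,\theta(y)\theta(y')\,dy\,dy' .
\]
This vanishes for $n=2$. For $n\geq4$ it is at most $C_nR_2R_n^{n-3}$, because $|y^\perp\cdot y'|\leq\min\{|y|,|y'|\}|y-y'|$. With $S:=(R_2^2+d^2)^{1/2}$ we conclude that
\[
 S'\leq3A\mu(S)+\frac{2\nu}d,\qquad(R_n^3)'\leq9AR_n^2\mu(R_n)+C_nS+3n\nu R_n .
\]

Fix an even $n\geq4+24/\alpha$ and let $P:=S+R_n^3\geq d$. Using $r^2\mu(r)\leq2\mu(r^3)$ and $\nu R_n\leq\nu+R_n^3$, we get
\[
 P'\leq21A\mu(P)+C_n(1+\nu d^{-2})P .
\]
Hence $H:=\log(e+1/P)$ satisfies $H'\geq-21AH-C_n(1+\nu d^{-2})$. Now $P(0)\leq Cd$ by \eqref{eq:data}, and $\nu t\leq d^2$. Integrating over $[0,t]$ gives $H(t)\geq\alpha\log(1/d)-C$. For small $d$ this means $P(t)\leq Cd^\alpha$, that is,
\[
 R_2(t)\leq Cd^\alpha,\qquad R_n(t)\leq Cd^{\alpha/3}.
\]

\emph{2. Velocity.} Let $|y|\geq d^{\alpha/6}$. We integrate the identity
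\[
 |K(y-y')-K(y)|=\frac{|y'|}{2\pi|y||y-y'|}
\]
against $\theta(y')$. The region $|y-y'|\geq|y|/2$ contributes at most $R_2|y|^{-2}$. In the remaining region the kernel is at most $|y-y'|^{-1}$, and $|y'|\geq|y|/2$. The mass of $\theta$ there is thus at most
\[
 (2R_n/|y|)^n\leq C|y|^{-4}d^{\alpha(n-4)/6}\leq Cd^4|y|^{-4}.
\]
We now use \eqref{eq:nash} and the elementary bound $\int|y-y'|^{-1}|f(y')|\,dy'\lesssim(\norm f_1\norm f_\infty)^{1/2}$. They show that this region contributes at most $Cd|y|^{-2}$.
\end{proof}

\section{The \texorpdfstring{$\beta$}{beta}-Gyres}\label{sec:gyres}

In this section $\beta=\eps$, $0\leq t\leq1$, $a^2+\nu=\delta^2$ and $\rho=\eps^{1/2}+\delta^{1/8}\leq\frac12$, as in the proof of Theorem \ref{thm:law}.

\subsection{The Approximate Solution}
In polar coordinates $(r,\vartheta)$ for $y$, let
\[
 W(t,y):=r\Big[\sin\Big(\vartheta-\frac t{2\pi r^2}\Big)-\sin\vartheta\Big].
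\]
This is the spiral created when a point vortex stirs the function $y_2$. It solves $\partial_tW+K\cdot\nabla W=-K_2$ with $W(0)=0$, and it satisfies
\[
 |W|\leq2r,\quad|W+tK_2|\lesssim r^{-3},\quad|\nabla W|\lesssim r^{-2},\quad|\nabla^2W|\lesssim r^{-3}+r^{-5}.
\]
We remove its center by setting $W_\rho:=(1-\chi_\rho)W$. Since $\chi$ is radial,
\begin{equation}\label{eq:Wrho}
\begin{gathered}
 \partial_tW_\rho+K\cdot\nabla W_\rho=-(1-\chi_\rho)K_2,\\
 \norm{\nabla W_\rho}_2\lesssim\rho^{-1},\qquad\norm{\Delta W_\rho}_2\lesssim\rho^{-4}.
\end{gathered}
\end{equation}
The tail $-tK_2$ of $W$ is not square integrable, and in the true solution it is replaced by the wave $b$. As $Lg=-(1-e^{-r^2/4})K_2$, we define
\[
 N:=W_\rho-tLg .
\]
This function is odd in $y$, and $|N|\lesssim(1+r)^{-3}$. Hence $|\hat N|\lesssim|\xi|^{1/2}$, and
\begin{equation}\label{eq:Nb}
 \norm N_1+\norm N_\infty+\norm{K*N}_2+\norm{K*N}_\infty\lesssim1 .
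\end{equation}

The approximate solution can be written in two ways:
\[
 b+\eps N=B+\eps W_\rho,\qquad B:=(e^{t\eps L}-1-t\eps L)g .
\]
The first form is suited to the operator $L$, and the second to the transport. From $|\hat B|\lesssim(\eps/|\xi|)^{3/2}e^{-|\xi|^2}$ we get
\begin{equation}\label{eq:B}
 \norm{\nabla B}_2+\norm{\nabla B}_\infty+\norm{\Delta B}_2\lesssim\eps^{3/2}\leq\eps\rho .
\end{equation}

\subsection{The Remainder}
\begin{prop}\label{prop:gyres}
Assume \eqref{eq:conf}, \eqref{eq:BA}, \eqref{eq:core} and \eqref{eq:weps} on $[0,t_1]$. Then on this interval $h:=w-b-\eps N$ satisfies
\[
 \norm h_2\lesssim\eps\rho^{1/2},\qquad\norm{K*h}_\infty\lesssim\eps\rho^{2/5}.
\]
\end{prop}

\begin{proof}
We have $h(0)=0$, and $\norm h_\infty\lesssim\eps$ by \eqref{eq:weps}, \eqref{eq:b2} and \eqref{eq:Nb}. Since $\partial_tb=\eps Lb+\eps Lg$,
\[
 (\partial_t-\eps L)(b+\eps N)=\eps\,\partial_tW_\rho-\eps^2LN .
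\]
Combining this with \eqref{eq:w} and \eqref{eq:Wrho} gives
\[
 \partial_th+(u-\dot Z)\cdot\nabla h-\eps Lh-\nu\Delta h=F_1+F_2+F_3+F_4,
\]
where
\begin{align*}
 F_1&=-\eps\chi_\rho u_2^\theta,\\
 F_2&=-\eps(1-\chi_\rho)(u^\theta-K)_2-\eps(u^\theta-K+v-\dot Z)\cdot\nabla W_\rho,\\
 F_3&=\eps\nu\Delta W_\rho+\eps^2LN,\\
 F_4&=-(u-\dot Z)\cdot\nabla B+\nu\Delta B .
\end{align*}
We estimate these terms in turn.
\begin{enumerate}
 \item The integral of $|K|$ over any ball of radius $2\rho$ is $O(\rho)$. So $\norm{F_1}_1\lesssim\eps\rho$.
 \item By \eqref{eq:core}, the first part of $F_2$ has $L^2$ norm $O(\eps\rho^5)$. On the support of $W_\rho$ we have $|u^\theta-K|\lesssim\rho^4$ and $|v-\dot Z|\leq2\eps^{3/4}\leq2\rho^{3/2}$. With \eqref{eq:Wrho} this gives $\norm{F_2}_2\lesssim\eps\rho^{1/2}$.
 \item Since $\nu\leq\rho^{16}$, \eqref{eq:Wrho} and \eqref{eq:Nb} give $\norm{F_3}_2\lesssim\eps\rho^{12}+\eps^2\lesssim\eps\rho$.
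 \item By \eqref{eq:utheta} and \eqref{eq:B}, $\norm{F_4}_{L^1+L^2}\lesssim\eps\rho$.
\end{enumerate}
By \eqref{eq:Kp} and \eqref{eq:Nb} we know that $Lh\in L^2$, so $\ip{Lh,h}=0$. The transport term also drops out of the energy estimate. Thus
\[
 \frac d{dt}\norm h_2^2\lesssim\eps\rho\norm h_\infty+\eps\rho^{1/2}\norm h_2\lesssim\eps^2\rho+\norm h_2^2,
\]
which proves the first claim.

It follows that $p=\eps N+h$ has norm $O(\eps)$ in $L^2\cap L^\infty$. With \eqref{eq:b2} we get $\norm w_4\lesssim\eps$. Also $\norm v_\infty\norm w_2\leq\eps^{3/2}$ by \eqref{eq:BA}. Therefore \eqref{eq:Kp} gives $\norm{K*p}_2\lesssim\eps$, and hence $\norm{K*h}_2\lesssim\eps$. Finally, \eqref{eq:interp} with $\kappa=\rho$ yields
\[
 \norm{K*h}_\infty\lesssim\eps\rho+\eps\rho^{1/2}\log(1/\rho)\lesssim\eps\rho^{2/5}.\qedhere
\]
\end{proof}

\appendix

\section{Global Well-posedness with Nonzero Circulation}\label{app:gwp}

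Global existence at finite energy and $\nu=0$ is proved in \cite[Appendix B]{EW}. The same standard argument covers our data once the linear evolution is subtracted.

\begin{prop}
Let $\omega_0$ be a Schwartz function, $\nu\geq0$, and $U^0(t):=K*e^{t(\beta L+\nu\Delta)}\omega_0$. Then \eqref{eq:beta} has a unique solution with datum $\omega_0$ such that $u-U^0\in C([0,\infty);H^m)$ for every $m$. It satisfies $u\in C([0,\infty);L^3\cap L^\infty)$ and $\omega\in C([0,\infty);H^m)$. The function $\theta$ in \eqref{eq:split} is continuous in time with values in the Schwartz class.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\omega_0$, $\beta$ and $m$. Since $|\widehat{U^0}|\leq|\hat\omega_0|/|\xi|$, the field $U^0$ is bounded and continuous in $L^3\cap L^\infty$, and $\nabla U^0$ is bounded and continuous in every $H^m$.

The difference $z=u-U^0$ has to solve \eqref{eq:z} with $U^0$ and $\beta L$ in place of $U$ and $L$, and with $z(0)=0$. The group $e^{t\beta L}$ is unitary on $H^m$, so $L$ does not appear in energy estimates. The usual energy method \cite[Chapter 3]{MB}, with Fourier truncations to $1/n\leq|\xi|\leq n$, gives a unique local solution for $m\geq3$. It satisfies
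\[
 \frac d{dt}\norm z_2\lesssim1+\norm z_2,\qquad\frac d{dt}\norm z_{H^m}\lesssim(1+\norm{\nabla z}_\infty)(1+\norm z_{H^m}).
\]
By the maximum principle, $\norm{\omega(t)}_\infty\leq\norm{\omega_0}_\infty+\beta\int_0^t\norm u_\infty$. Moreover $\norm u_\infty\lesssim1+\norm z_2+\norm\omega_\infty$. So $\norm z_2$ and $\norm\omega_\infty$ stay bounded on bounded time intervals. The logarithmic inequality
\[
 \norm{\nabla z}_\infty\lesssim(1+\norm z_2+\norm{\curl z}_\infty)\log(e+\norm z_{H^3})
\]
then shows that the solution is global. Finally, $u$ and all its spatial derivatives are bounded locally in time, so the linear equation for $\theta$ preserves the Schwartz class.
\end{proof}

\section{A Vortex in a Shear Flow}\label{app:torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By rescaling time we may take $\Gamma=1$. Constants may depend on $\bar\omega$ and $\varphi$, and we write $\beta:=\bar\omega'(0)$. We identify $\T^2$ with $[-\frac12,\frac12]^2$ and recall that $K_\T-K$ is smooth and divergence free on $(-1,1)^2$. Write $\omega=\theta+q$, where $\theta$ is the transported blob and $q$ is the transported background.

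\emph{1. Confinement.} As long as $\theta$ is supported in $B_{1/4}$, we may view it as a function on $\R^2$. It is transported by $K*\theta+v$, where
\[
 v=K_\T*q+(K_\T-K)*\theta\quad\text{near }\overline{B_{1/4}}.
\]
We extend $v$ to $\R^2$ by cutting off its stream function. Since $\norm q_\infty=\norm{\bar\omega}_\infty$, the field $v$ is bounded and log-Lipschitz uniformly in $a$. In particular $|\dot Z|\lesssim1$. Proposition \ref{prop:weights} applies with $\tau=1$, $\delta=a$ and a fixed $\alpha$. With $\rho:=a^{\alpha/6}$ it gives
\begin{equation}\label{eq:torusu}
 u(t,x)=K(x-Z(t))+O(1)\qquad\text{for }|x-Z(t)|\geq\rho .
\end{equation}
As $K(y)\perp y$, the distance of a particle from $Z$ grows at a bounded rate whenever it exceeds $\rho$. So $\theta(t)$ is supported in $B_{\rho+Ct}$. By continuity, all of this holds on a fixed interval $[0,t_0]$ once $a$ is small.

\emph{2. The background.} Fix $t\in[\rho^2,t_0]$, with $t_0$ small. Then $\theta(t)$ is supported in $B_{2\sqrt t}$. Since $|Z(s)|\lesssim s$, \eqref{eq:torusu} gives
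\[
 u(s,x)=K(x)+O(1)\qquad\text{for }s\leq t,\ |x|\geq2\sqrt t .
\]
In this region the distance to the origin changes at a bounded rate along trajectories.

Consider the particle located at $x$ at time $t$. If $|x|\leq4\sqrt t$, it started in $B_{5\sqrt t}$. If $|x|\geq4\sqrt t$, its distance to the origin was $|x|+O(t)$ throughout $[0,t]$, so it stayed within $O(t/|x|)$ of $x$. Its total displacement is then $tK(x)+O(t+t^2|x|^{-3})$. Consequently $w:=q(t)-\bar\omega$ satisfies
\[
 w(x)=\begin{cases}O(\sqrt t),&|x|\leq4\sqrt t,\\ -\beta tK_2(x)+O(t+t^2|x|^{-3}),&|x|\geq4\sqrt t .\end{cases}
\]

\emph{3. The drift.} The kernel $K_\T$ is odd and the velocity of the shear is horizontal. So $\dot Z_2=\int\theta\,(K_\T*w)_2$. For $|x'|\leq2\sqrt t$ and $|x|\geq4\sqrt t$ we have
\[
 K_\T(x'-x)=-K(x)+O(1+\sqrt t\,|x|^{-2}).
\]
The region $|x|\leq4\sqrt t$ and all error terms contribute $O(t)$ to $K_\T*w(x')$. Hence
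\[
 \dot Z_2(t)=\beta t\int_{4\sqrt t<|x|<1/2}K_2^2\,dx+O(t)=\frac{\beta t}{8\pi}\log\frac1t+O(t)
\]
for $\rho^2\leq t\leq t_0$. We integrate, use $|Z(\rho^2)|\lesssim\rho^2$, and let $a\to0$.
\end{proof}

\section{Some Computations}\label{app:comp}

\begin{lemma}\label{lem:comp}
In the notation of Section \ref{sec:gyres}, for $0<t\leq1$,
\begin{align}
 (K*N)(t,0)&=t\Big(-\frac1{16},\ \frac1{8\pi}\Big[\log\frac{8\pi}t+1-2\gamma\Big]\Big)+O(\rho^2),\label{eq:c1}\\
 (K*b)(t,0)&=\eps t\Big(0,\ \frac1{8\pi}\Big[\log\frac4{\eps^2t^2}+1-3\gamma\Big]\Big)+O(\eps^2).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
We use the following classical integrals, the first for $0<\sigma\leq1$:
\begin{gather}
 \int_\sigma^\infty\frac{e^{is}-1}{s^2}\,ds=-\frac\pi2+i(1-\gamma-\log\sigma)+O(\sigma),\label{eq:i1}\\
 \int_0^\infty\frac{e^{-s}-\mathbf 1_{s<1}}s\,ds=-\gamma,\qquad\int_0^{2\pi}\cos^2\vartheta\,\log|\cos\vartheta|\,d\vartheta=\frac\pi2-\pi\log2 .\label{eq:i2}
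\end{gather}

For \eqref{eq:c1} we identify $\R^2$ with $\mathbb C$, so that $K=ie^{i\vartheta}/(2\pi r)$ and $(K*N)(0)=-\int KN$. Replacing $W_\rho$ by $W$ costs $O(\rho^2)$, since $|W|\leq2r$. We integrate over $B_D$ and let $D\to\infty$. With the substitution $s=t/(2\pi r^2)$ and \eqref{eq:i1},
\begin{align*}
 -\int_{B_D}KW&=\frac12\int_0^D\big(e^{it/(2\pi r^2)}-1\big)r\,dr=\frac t{8\pi}\int_{t/(2\pi D^2)}^\infty\frac{e^{is}-1}{s^2}\,ds\\
 &=-\frac t{16}+\frac{it}{8\pi}\Big(1-\gamma+\log\frac{2\pi D^2}t\Big)+o(1).
\end{align*}
By \eqref{eq:i2},
\[
 -\int_{B_D}K\,Lg=\frac i{4\pi}\int_0^D\frac{1-e^{-r^2/4}}r\,dr=\frac i{8\pi}\Big(\log\frac{D^2}4+\gamma\Big)+o(1).
\]
Subtracting $t$ times the second expression from the first gives \eqref{eq:c1}.

For \eqref{eq:c2} we use Fourier inversion. The first component vanishes because its integrand is odd in $\xi_2$. In polar coordinates $(k,\vartheta)$ for $\xi$, the second component is
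\[
 \frac1{4\pi^2}\int_0^{2\pi}|\cos\vartheta|\;I(\eps t|\cos\vartheta|)\,d\vartheta,\qquad I(\sigma):=\int_0^\infty\sin(\sigma/k)\,e^{-k^2}dk .
\]
Using $|\sin s-s|\leq s^2$, \eqref{eq:i1} and \eqref{eq:i2}, we find
\begin{align*}
 I(\sigma)&=\int_0^1\sin(\sigma/k)\,dk+\sigma\int_0^\infty\frac{e^{-k^2}-\mathbf 1_{k<1}}k\,dk+O(\sigma^2)\\
 &=\sigma\Big(1-\frac32\gamma-\log\sigma\Big)+O(\sigma^2).
\end{align*}
The integration in $\vartheta$ gives $\frac{\eps t}{4\pi}\big(\frac12-\frac32\gamma+\log\frac2{\eps t}\big)+O(\eps^2)$, which is \eqref{eq:c2}.
\end{proof}

\end{document}
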